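\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\newcommand{\rev}[2]{\overset{#1}{\underset{#2}{\rightleftharpoons}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
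\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Stochastically modeled complex balanced systems obey the law of mass action\\ up to a bounded number of molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stochastic and deterministic models of a reaction network are usually compared by assigning an order of magnitude to each abundance and each rate constant, and passing to a limit. Species with absolute concentration robustness (ACR) were shown in this way to be asymptotically Poisson. We prove that for complex balanced systems, which include all weakly reversible systems of deficiency zero, no scaling is needed. Under a connectivity condition on the state space, the stationary mean differs from the deterministic equilibrium by a number of molecules that is bounded uniformly over all rate constants, volumes and conserved totals. The covariance matrix and each higher cumulant are likewise within a constant of their deterministic counterparts. Without the connectivity condition, the same is true after adding conservation laws from a finite list. For a species that enters the stoichiometry with unit coefficients, we show that the distance from the Poisson law is bounded above and below by multiples of the deterministic sensitivity, so that being nearly Poisson is equivalent to being nearly robust. Finally, for conservative networks with a complex balanced subnetwork in rapid equilibrium, we prove that the stochastic total quasi-steady-state approximation is accurate to a bounded number of reaction events on compact time intervals, and we bound the error of the Poisson approximation at finite times, for all binding constants and all abundances.
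\end{abstract}

\section{Introduction}

A reaction network can be modeled by a differential equation or by a continuous time Markov chain. Much more is known about the first model, while the second is the appropriate one when some species are scarce. A basic problem is therefore to determine what the differential equation says about the chain. The best understood case is that of complex balanced systems \cite{horn,feinberg}. They have one positive equilibrium in each positive compatibility class, and their stationary distributions are products of Poisson laws conditioned on an irreducible component \cite{ACraK}. When conservation laws are present, the conditioning destroys the Poisson marginals. The means are then ratios of hypergeometric sums \cite{sontag}, and in general they do not solve the deterministic equations.

The two models agree in the large volume limit \cite{kurtz,ACGW}. Since abundances in a cell vary over many orders of magnitude, limit theorems with several scales have also been developed \cite{ball,kang}. Anderson, Cappelletti and Kurtz \cite{ACapK} applied them to species with \emph{absolute concentration robustness} (ACR), that is, species whose value is the same at all positive equilibria \cite{shinar}. Following a conjecture in \cite{AEJ}, they proved that such species are asymptotically Poisson at finite times, with the mean predicted by the deterministic model. Their theorem requires each species to be of order $1$ or of order $N$. It also requires the species of order $1$ to form a complex balanced subsystem with no conservation law.

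A given system, however, comes with one set of parameters and no distinguished scaling. The question behind these limit theorems is how far apart the two models are at those parameters. In this paper we answer it for complex balanced systems, at all parameter values simultaneously.
\begin{itemize}
\item The stationary mean is within a constant number of molecules of the deterministic equilibrium (Theorem \ref{thm:mean}). For many binding networks the constant is a small explicit integer (Theorem \ref{thm:flow}).
\item The cumulant generating function is within $C\|\theta\|$ of the Legendre transform of the deterministic free energy. In particular, the covariance matrix of the linear noise approximation has bounded error (Theorem \ref{thm:cumulants}). A connectivity assumption made in these results is removed in Theorem \ref{thm:all}.
\item The link between robustness and the Poisson law is an equivalence, with matching upper and lower bounds (Theorem \ref{thm:poisson}).
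\item If only a fast subnetwork is complex balanced, as in the rapid equilibrium limit of the standard ACR models, then uniform bounds hold at finite times (Theorem \ref{thm:time} and Corollary \ref{cor:time}).
\end{itemize}

The closest earlier results are of two kinds. Conditioned Poisson laws have been studied in statistics, where the mean is known to approach the deterministic value, in relative terms, as all totals grow proportionally \cite{haberman,TKT}. See \cite{mano} for an algorithm that substitutes one for the other, and \cite{duan} for large contingency tables. The bounds on the linear noise approximation in \cite{grunberg} also concern a single large parameter. Secondly, replacing stationary averages of fast reactions by deterministic equilibria is a common device in simulation \cite{cao,barik}, known as the stochastic total quasi-steady-state approximation. Its error was analyzed in \cite{song} for one reversible binding, where it was found that the relative error can be serious under tight binding. I know of no earlier bound that covers general networks and is uniform in the parameters.

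The main idea is to split a deviation from equilibrium into \emph{circuits}, the stoichiometric vectors of minimal support. Along a circuit, the size of the fluctuations and the strength of the restoring force are both governed by the least abundant species involved, and its abundance cancels. The decomposition is due to Rockafellar \cite{rockafellar}. Its use here is modeled on the proximity theorems of integer programming \cite{cook,hochbaum}, which compare minimizers rather than means.

Two limitations should be kept in mind. The error bounds for moments are additive, so they do not control the relative error of a very small mean. Also, the finite time results are stated after the rapid equilibrium limit has been taken. They allow arbitrary abundances, but they do not contain the theorem of \cite{ACapK}, where binding need not be faster than catalysis.

Two examples show the form the results take.

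\begin{example}\label{ex:competitive}
Consider two ligands competing for one receptor,
\[
A+B_1\rightleftharpoons AB_1,\qquad A+B_2\rightleftharpoons AB_2 .
\]
Choose any four rate constants and any initial counts. Let $X$ have the stationary distribution, and let $c$ be the deterministic equilibrium with the same totals, measured in molecules. Theorem \ref{thm:flow} gives
\[
|E[X_j]-c_j|\le 2\qquad\text{for each of the five species.}
\]
Suppose that $c>0$ and $c_A\ge1$. Let $h$ be the derivative of $c_A$ with respect to the total amount of receptor. By Theorem \ref{thm:poisson}, the total variation distance between $X_A$ and a Poisson variable with mean $c_A$ lies between $h/C$ and $Ch$, for an absolute constant $C$. \hfill$\square$
\end{example}

\begin{example}\label{ex:idh}
The IDHKP-IDH network of \cite{shinar},
\[
E+I_p\rev{\kappa_1}{\kappa_2}EI_p\xrightarrow{\kappa_3}E+I,\qquad
EI_p+I\rev{\kappa_4}{\kappa_5}EI_pI\xrightarrow{\kappa_6}EI_p+I_p,
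\]
is not complex balanced. When the two bindings are in rapid equilibrium, $I$ has ACR with value $q=\kappa_3\kappa_5/(\kappa_4\kappa_6)$. Let $N$ be the total amount of enzyme and substrate. Start within distance $\sqrt N$ of an equilibrium at which $EI_p$ and $EI_pI$ have at least $b>0$ molecules each. Corollary \ref{cor:time} gives, for $t>0$,
\[
\dtv\big(X_I(t),\Pois(q)\big)\le Ce^{C(\kappa_3+\kappa_6)t}\,\frac{\sqrt{(q\vee1)N}}{b}
\]
with $C$ absolute. This one inequality covers $q=O(1)$ with $b\gg\sqrt N$, as well as $q=o(N)$ with $b$ of order $N$. Nothing is assumed about the sizes of $E$ and $I_p$. \hfill$\square$
\end{example}

\section{Background and Notation}

We write $\NN=\{0,1,2,\dots\}$. For a real or complex vector $v$, we put $\|v\|=\max_j|v_j|$ and $\|v\|_1=\sum_j|v_j|$, and $v_D$ is the restriction of $v$ to a set $D$ of indices. Products, quotients, exponentials, logarithms, inequalities, minima $v\wedge K$, and the positive and negative parts $v^\pm$ are taken entrywise. The unit vectors are $e_j$. We use $v\cdot w=\sum_jv_jw_j$, $v^y=\prod_jv_j^{y_j}$ with $0^0=1$, $y!=\prod_jy_j!$, and
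\[
\ff{x}{y}=\prod_j x_j(x_j-1)\cdots(x_j-y_j+1).
\]
The product Poisson law with mean $v$ is $\Pois(v)$, and $\dtv$ is the total variation distance.

A \emph{reaction network} $\G$ on $d$ species is a finite set of reactions $y_r\to y_r'$ between \emph{complexes} $y_r,y_r'\in\NN^d$. The reaction vectors $\xi_r=y_r'-y_r$ generate a lattice $\Lambda\subseteq\ZZ^d$ and span a subspace $\Ss\subseteq\RR^d$ of dimension $s$. The network is \emph{weakly reversible} if every reaction lies on a directed cycle of reactions, and \emph{conservative} if $\Ss^\perp$ contains a positive vector. Its \emph{deficiency} is the number of complexes, minus the number of connected components of the reaction graph, minus $s$.

Given rate constants $\kappa_r>0$, the deterministic mass action model is $z'=\sum_r\kappa_rz^{y_r}\xi_r$. The stochastic model is the chain on $\NN^d$ that jumps from $x$ to $x+\xi_r$ at rate $\kappa_r\ff{x}{y_r}$. Both are measured in molecules, the volume being absorbed into the rate constants. Started at $x$, they remain respectively in the \emph{compatibility class} and in the \emph{lattice class}
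\[
P(x)=(x+\Ss)\cap\RR^d_{\ge0},\qquad (x+\Lambda)\cap\NN^d .
\]
In a weakly reversible network, reachability is an equivalence relation $\sim$ on $\NN^d$, and $x\sim x'$ implies $x+v\sim x'+v$ for $v\in\NN^d$. Its classes are the \emph{irreducible components}. The system is \emph{complex balanced} at $a\in\RR^d_{>0}$ if $\sum_{r:y_r=y}\kappa_ra^{y_r}=\sum_{r:y_r'=y}\kappa_ra^{y_r}$ for every complex $y$.

A \emph{circuit} is a nonzero $g\in\Lambda$ of minimal support that is not of the form $ng'$ with $g'\in\Lambda$ and $n\ge2$. There are fewer than $2^{d+1}$ circuits. Let $\Delta\ge1$ be an integer bounding $\|g\|$ for all of them. We say that $g$ \emph{conforms} to $v$ if $g_jv_j>0$ whenever $g_j\ne0$. The following three classical results will be used.

\begin{theorem}[\cite{horn,feinberg}]\label{thm:HJ}
If a system is complex balanced at $a$, then its network is weakly reversible, and its positive equilibria are the points $c>0$ with $\log(c/a)\in\Ss^\perp$. Each compatibility class with a positive point contains exactly one of them. A weakly reversible network of deficiency zero is complex balanced for all rate constants.
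\end{theorem}

\begin{theorem}[\cite{ACraK,ACKK}]\label{thm:ACK}
If a system is complex balanced at $a$, then the chain is non-explosive, and its stationary distribution on an irreducible component $\Gamma$ is
\begin{equation}\label{eq:pi}
\pi_\Gamma(x)=\frac{1}{Z_\Gamma(a)}\frac{a^x}{x!},\qquad\text{where}\quad Z_\Gamma(w)=\sum_{x\in\Gamma}\frac{w^x}{x!}.
\end{equation}
\end{theorem}

\begin{theorem}[\cite{rockafellar}]\label{thm:conformal}
Every $v\in\Ss$ is a sum $\sum_k\alpha_kg^k$ of at most $s$ terms, where $\alpha_k>0$ and $g^k$ is a circuit conforming to $v$. In particular $|v_j|=\sum_k\alpha_k|g^k_j|$ for all $j$.
\end{theorem}

We call such a sum a \emph{decomposition} of $v$.

\section{The unscaled setting, assumptions and main results}\label{sec:main}

We first describe the deterministic prediction in a way that includes classes on the boundary of the orthant. For $a>0$, consider the free energy
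\[
H(z)=\sum_j z_j\big(\log(z_j/a_j)-1\big),\qquad z\in\RR^d_{\ge0}.
\]
It is strictly convex and grows superlinearly. For $x\in\RR^d$ with $P(x)\neq\emptyset$, let $c(x)$ be its minimizer on $P(x)$. Since $t\log t$ has slope $-\infty$ at $0$, the support $J$ of $c=c(x)$ contains the support of every point of $P(x)$. Moreover,
\begin{equation}\label{eq:first_order}
\sum_{j\in J}v_j\log(c_j/a_j)=0\qquad\text{for all $v\in\Ss$ supported in $J$.}
\end{equation}
Thus $c$ is the equilibrium of Theorem \ref{thm:HJ} whenever $P(x)$ has a positive point. By \eqref{eq:first_order}, we may replace $a$ by $c$ in \eqref{eq:pi} when $\Gamma\subseteq P(x)$.

Throughout, $X$ has law $\pi_\Gamma$. We write $m=m(\Gamma)=E[X]$, and $c=c(\Gamma)$ for the common value of $c(x)$, $x\in\Gamma$.

\subsection{Assumptions}

\begin{assumption}\label{ass:cb}
The system is complex balanced at some $a>0$, and $\Gamma$ is an irreducible component.
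\end{assumption}

Some connectivity is also needed. In $2E+A\rightleftharpoons 2E+B$ with one molecule of $E$, the chain never moves while the deterministic solution does.

\begin{assumption}\label{ass:sat}
The set $\Gamma$ is \emph{$K$-saturated} for a given $K\in\NN$: if $x\in\Gamma$, $x'\in x+\Lambda$ and $x'\ge x\wedge K$, then $x'\in\Gamma$.
\end{assumption}

For $K=0$ this says that $\Gamma$ is a whole lattice class. That is true of every component in Example \ref{ex:competitive}, because each state can be fully dissociated and the result depends only on the totals. The same applies to the binding reactions of Example \ref{ex:idh}. The component $\{1,2,\dots\}$ of $A\rightleftharpoons2A$ is $1$-saturated. Theorem \ref{thm:all} shows that, in any weakly reversible network, one value of $K$ serves for all components that contain a state with enough molecules of each species.

Unless stated otherwise, $C$ and the constants implied by $O(\cdot)$ depend only on $d$, $\Delta$ and $K$. They may change from line to line. \emph{They never depend on $a$ or on $\Gamma$.}

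The reactions enter the proofs only through \eqref{eq:pi}. The results of Sections \ref{sec:mean} and \ref{sec:cumulants} are therefore valid for any lattice $\Lambda$ with circuits bounded by $\Delta$, any $a>0$, and any nonempty $K$-saturated subset $\Gamma$ of a lattice class. This generality is preserved by two operations, whenever they produce a nonempty set.
\begin{itemize}
\item For $y\in\NN^d$, the \emph{shift} $\Gamma-y=\{z\in\NN^d:z+y\in\Gamma\}$ is $K$-saturated.
\item The \emph{slice} $\{x\in\Gamma:x_D=n\}$ is $K$-saturated for the lattice $\{\xi\in\Lambda:\xi_D=0\}$, whose circuits are circuits of $\Lambda$. The corresponding law is that of $X$ given $X_D=n$.
\end{itemize}

\subsection{The mean}\label{sec:mean}

\begin{theorem}\label{thm:mean}
If Assumptions \ref{ass:cb} and \ref{ass:sat} hold, then
\[
\|E[X]-c\|\le C_0^5,\qquad\text{where } C_0=12d^2\Delta(K+1).
\]
\end{theorem}

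\begin{remark}\label{rem:sharp}
The constant is not optimized, but it must grow with $\Delta$. In $\Delta A\rightleftharpoons B$, started with $\Delta-1$ molecules of $A$ and none of $B$, the error tends to $\Delta-1$ as the binding constant grows. More generally, take a finite lattice class and let $a=e^{-tv}$ with $t\to\infty$. Then $\pi_\Gamma$ concentrates on the integer minimizers of $v\cdot x$, while $c$ approaches the real minimizers. In this limit the theorem becomes a proximity bound of the type proved in \cite{cook}.
\end{remark}

\begin{remark}
Complex balance cannot be replaced by reversibility. Give the deficiency one network $0\rightleftharpoons A\rightleftharpoons2A$ the birth rate $\varepsilon+2x$ and the death rate $x+x(x-1)/V$. Its unique equilibrium exceeds $V$, while its stationary mean tends to $0$ as $\varepsilon\to0$.
\end{remark}

We need a deterministic lemma and a tail estimate.

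\begin{lemma}\label{lem:lip}
\textup{(i)} $\|c(x)-c(x')\|\le(\Delta+1)\|x-x'\|_1$ whenever both sides are defined.

\textup{(ii)} If $w$ minimizes $H$ on $\{z\in P(x):z_D=w_D\}$ and $c=c(x)$, then $\|w-c\|\le\Delta\|w_D-c_D\|_1$.
\end{lemma}

\begin{proof}
If $u,u'\ge0$ and a circuit $g$ conforms to $u'-u$, then for small $t>0$ the points $u+tg$ and $u'-tg$ are nonnegative. Strict convexity in each coordinate gives
\begin{equation}\label{eq:exchange}
H(u+tg)+H(u'-tg)<H(u)+H(u').
\end{equation}
For (i), decompose $v=c(x')-c(x)-(x'-x)\in\Ss$. By \eqref{eq:exchange}, no $g^k$ conforms to $c(x')-c(x)$. So the support of each $g^k$ meets the set of $j$ with $v_j(c_j(x')-c_j(x))\le0$. On that set $|v_j|\le|x'_j-x_j|$. Hence $\sum_k\alpha_k\le\|x'-x\|_1$, which proves (i). For (ii), decompose $w-c$. By \eqref{eq:exchange}, the support of each circuit meets $D$, so $\sum_k\alpha_k\le\|w_D-c_D\|_1$.
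\end{proof}

\begin{lemma}\label{lem:tail}
If $c_j>0$, then for all integers $n\ge1$ and $p\ge1$,
\begin{gather}
P\big(|X_j-c_j|\ge d\Delta(K+2n)\big)\le2^{d+1}(1+n/c_j)^{-n},\label{eq:tail}\\
E\big[|X_j-c_j|^p\big]^{1/p}\le C_0\,p\sqrt{c_j\vee1}.\label{eq:moment}
\end{gather}
\end{lemma}

\begin{proof}
Let $g$ be a circuit supported in $J=\supp c$ with $g_j\ne0$. Put
\[
\tau_g(x)=\min_{i\in\supp g}\frac{x_i-c_i}{g_i},\qquad\text{so that}\quad\tau_g(x-g)=\tau_g(x)-1 .
\]
Suppose that $x\in\Gamma$ and that $x'=x-g$ satisfies $\tau_g(x')\ge K+n$. Where $g_i>0$ we have $x_i'\ge c_i+K+n$, and where $g_i<0$ we have $x_i<x_i'\le c_i-n$. Thus $x'\in\Gamma$ by Assumption \ref{ass:sat}, and
\[
\frac{\pi_\Gamma(x)}{\pi_\Gamma(x')}=\prod_{g_i>0}\ \prod_{l=x_i'+1}^{x_i}\frac{c_i}{l}\ \cdot\prod_{g_i<0}\ \prod_{l=x_i+1}^{x_i'}\frac{l}{c_i}\le\frac{c_j}{c_j+n},
\]
because each factor with index $i$ is at most $c_i/(c_i+n)$. If $\tau_g(x)\ge K+2n$, this step can be made $n$ times. Since $x\mapsto x-ng$ is injective, we obtain $P(\tau_g(X)\ge K+2n)\le(1+n/c_j)^{-n}$.

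Now decompose $X-c$. On the event in \eqref{eq:tail}, some term with $g^k_j\ne0$ has $\alpha_k\ge K+2n$, and $\tau_{g^k}(X)\ge\alpha_k$. A union bound over the circuits proves \eqref{eq:tail}.

Let $\sigma=\sqrt{c_j\vee1}$. For $n\ge\sigma$ we have $n\log(1+n/c_j)\ge n^2/(c_j+n)\ge n/(2\sigma)$. So the probability in \eqref{eq:tail} is at most $2^{d+1}e^{-n/(2\sigma)}$, a bound that is trivial for $0\le n<\sigma$. It follows that $|X_j-c_j|/(d\Delta)$ is stochastically dominated by $K+2+4\sigma((d+1)\log2+T)$, with $T$ a unit exponential variable. As $E[T^p]^{1/p}\le p$, this gives \eqref{eq:moment}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Let $\alpha g$ be one term in a decomposition of $m-c\in\Ss$. Since $2d\Delta\le C_0$, it is enough to show that $\alpha\le2C_0^4$. Let $\gamma>0$ be the least value of $c_j$ on $\supp g$. Applying \eqref{eq:moment} to a species where it is attained gives $\alpha\le C_0\sqrt{\gamma\vee1}$. We may therefore assume that $\sqrt\gamma\ge C_0^2$.

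Put $y=g^++K\one_{\supp g}$ and $y'=g^-+K\one_{\supp g}$. Assumption \ref{ass:sat} gives $\Gamma-y=\Gamma-y'$. Since
\begin{equation}\label{eq:shift}
E[\ff{X}{y}]=c^y\,Z_{\Gamma-y}(c)/Z_\Gamma(c),
\end{equation}
we have the exact relation
\begin{equation}\label{eq:exact}
E[\ff{X}{y}]/c^{y}=E[\ff{X}{y'}]/c^{y'} .
\end{equation}

Let $\ell=d\Delta(K+1)\le C_0/12$. The variable $\ff{X}{y}/c^y$ is a product of at most $\ell$ factors $1+\eta$, where $\eta=(X_j-c_j-n)/c_j$ and $0\le n<y_j$. By \eqref{eq:moment}, each $\eta$ has $L^p$ norm at most $2C_0p/\sqrt\gamma$. Expand the product. By H\"older's inequality, the terms of degree at least two in the $\eta$'s contribute to the expectation at most
\[
\sum_{p\ge2}\binom{\ell}{p}\Big(\frac{2C_0p}{\sqrt\gamma}\Big)^p\le\sum_{p\ge2}\Big(\frac{2e\ell C_0}{\sqrt\gamma}\Big)^p\le\sum_{p\ge2}\Big(\frac{C_0^2}{2\sqrt\gamma}\Big)^p\le\frac{C_0^4}{2\gamma}.
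\]
The numbers $n/c_j$ in the linear terms add up to at most $\ell^2/\gamma$. Hence
\[
\Big|\frac{E[\ff{X}{y}]}{c^y}-1-\sum_{j\in\supp g}y_j\frac{m_j-c_j}{c_j}\Big|\le\frac{C_0^4}{\gamma},
\]
and the same holds for $y'$. Subtracting and using \eqref{eq:exact},
\[
\sum_{j\in\supp g}g_j\frac{m_j-c_j}{c_j}\le\frac{2C_0^4}{\gamma}.
\]
Every term on the left is positive, because $g$ conforms to $m-c$. The term with $c_j=\gamma$ is at least $\alpha/\gamma$. Thus $\alpha\le2C_0^4$.
\end{proof}

The theorem extends to averages of mass action intensities, through a standard product formula for factorial moments (compare \cite{sontag,mano}).

\begin{corollary}\label{cor:factorial}
Suppose that Assumptions \ref{ass:cb} and \ref{ass:sat} hold, and let $y=e_{j_1}+\dots+e_{j_n}$. Then
\[
E[\ff{X}{y}]=\prod_{l=1}^n(c_{j_l}+\varepsilon_l)\qquad\text{for some $\varepsilon_l$ with }|\varepsilon_l|\le Cn .
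\]
\end{corollary}

\begin{proof}
Let $\Gamma^l=\Gamma-(e_{j_1}+\dots+e_{j_l})$. Formula \eqref{eq:shift}, written with $a$ in place of $c$, telescopes to
\begin{equation}\label{eq:product}
E[\ff{X}{y}]=\prod_{l=1}^n m_{j_l}(\Gamma^{l-1}).
\end{equation}
If $\Gamma^l$ is the first empty set in the sequence, then the $l$th factor is zero and the later factors may be given any value. Apply Theorem \ref{thm:mean} and Lemma \ref{lem:lip}(i) to each nonempty $\Gamma^{l-1}$.
\end{proof}

The constant is much smaller for many networks of interest. Call $\Lambda$ a \emph{circulation lattice} if the species can be identified with the arcs of a directed graph so that $\Lambda$ is the set of integer flows that are balanced at every vertex. The circuits are then the simple cycles, with entries $0,\pm1$. Every family of bindings $A_i+B_j\rightleftharpoons A_iB_j$ between receptors and ligands is of this kind: take arcs $A_i\colon i\to0$, $B_j\colon0\to j'$ and $A_iB_j\colon i\to j'$.

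\begin{theorem}\label{thm:flow}
Suppose that Assumption \ref{ass:cb} holds, that $\Lambda$ is a circulation lattice, and that $\Gamma$ is a whole lattice class. Let $L$ be the largest value of $\|g^+\|_1$ over all circuits $g$. Then $\|E[X]-c\|\le s(L-1)$.
\end{theorem}

\begin{remark}
In Example \ref{ex:competitive}, $s=L=2$. The reversal of paths in two superposed flows, used below, is in the spirit of the switching arguments for random currents in \cite{lis}.
\end{remark}

\begin{proof}
A species represented by a loop is Poisson with mean $c_j$ and independent of the others, so we may assume that there are no loops. We first show that
\begin{equation}\label{eq:one}
|m_j(\Gamma)-m_j(\Gamma-e_i)|\le1\qquad\text{whenever }\Gamma-e_i\ne\emptyset .
\end{equation}
Let the arc $i$ go from $u$ to $v$. Take $X'$ with law $\pi_{\Gamma-e_i}$, independent of $X$, and condition on $X+X'=n$. The conditional probability of $X=x$ is proportional to $\prod_l\binom{n_l}{x_l}$ on the set where $2x-n-e_i$ is balanced. Take $n_l$ distinguishable copies of each arc $l$. Then $X-X'$ is distributed as the net flow of a uniformly chosen orientation of these copies, among the orientations with unit excess out of $u$, unit excess into $v$, and balance elsewhere.

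At each vertex, pair incoming with outgoing edges uniformly at random, leaving one edge unpaired at $u$ and one at $v$. The number of pairings does not depend on the orientation. We therefore obtain a uniformly distributed partition of the edges into closed directed trails and one directed trail from $u$ to $v$.

Let $o$ be the tail of the arc $j$. Reverse all closed trails, and reverse the part of the open trail between its first and last visits to $o$, if any. This is an involution on the set of partitions. It changes the sign of the flow that these parts carry through $j$, so that flow has mean zero. At most two copies of $j$ lie outside these parts: one on which the open trail first enters $o$, contributing $-1$, and one on which it last leaves $o$, contributing $+1$. This proves \eqref{eq:one}.

Now suppose that a decomposition of $m-c$ has a term $\alpha g$ with $\alpha>L-1$. By \eqref{eq:one}, for $y=g^+$ each factor in \eqref{eq:product} is at least $m_{j_l}-(L-1)>c_{j_l}$. For $y=g^-$, each factor is at most $m_{j_l}+(L-1)<c_{j_l}$, or the product vanishes. This contradicts \eqref{eq:exact} with $K=0$. So all coefficients, of which there are at most $s$, are at most $L-1$.
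\end{proof}

\subsection{Fluctuations}\label{sec:cumulants}

The deterministic counterpart of the cumulant generating function is
\[
F(\theta)=\max_{z\in P(x)}\big\{\theta\cdot z-H(z)+H(c)\big\},\qquad\theta\in\RR^d,\ x\in\Gamma .
\]
Its gradient is the equilibrium obtained when $a$ is replaced by $ae^\theta$.

\begin{theorem}\label{thm:cumulants}
If Assumptions \ref{ass:cb} and \ref{ass:sat} hold, then
\begin{equation}\label{eq:cgf}
\big|\log E[e^{\theta\cdot X}]-F(\theta)\big|\le C\|\theta\|\qquad\text{for all }\theta\in\RR^d.
\end{equation}
Both terms extend analytically to $\{\theta\in\CC^d:\|\theta\|<1/C\}$, and \eqref{eq:cgf} holds there too. Consequently, each joint cumulant of $X$ of order $n$ is within $C^nn!$ of the corresponding derivative of $F$ at $0$.
\end{theorem}

\begin{remark}\label{rem:lna}
Suppose that $c>0$. Let $W=\diag(c)$, and let the rows of $B$ be a basis of $\Ss^\perp$. The Hessian of $F$ at $0$ is $W-WB^{\top}(BWB^{\top})^{-1}BW$. This is the stationary covariance matrix of the linear noise approximation. Its entries may be arbitrarily large and of unrelated orders of magnitude, and each of them is correct up to $O(1)$.
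\end{remark}

\begin{proof}
For real $\theta$, the gradient of $\log E[e^{\theta\cdot X}]-F(\theta)$ is the difference between the mean and the equilibrium for the parameter $ae^\theta$. So Theorem \ref{thm:mean} gives \eqref{eq:cgf} on $\RR^d$.

Put $\chi=d\Delta+1$ and $\varepsilon=1/(40\chi^2)$. We will extend $F$ to $\|\theta\|<\varepsilon$ and prove that on this complex polydisc
\begin{equation}\label{eq:upper}
\big|E[e^{\theta\cdot X}]\big|\le C\big|e^{F(\theta)}\big| .
\end{equation}
This suffices. The function $G(\theta)=e^{-F(\theta)}E[e^{\theta\cdot X}]$ is then analytic and bounded by $C$, with $G(0)=1$. Schwarz's lemma gives $|G(\theta)-1|\le C\|\theta\|$. Hence $\log G$ is analytic and $O(\|\theta\|)$ on a smaller polydisc, and Cauchy's estimates give the claim on cumulants. To prove \eqref{eq:upper} we use Fourier inversion at a saddle point, a classical method (see for instance \cite{barvinok}), with the circuits providing uniformity.

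\emph{Step 1: the saddle point.} For $w>0$, let $Q_w$ be the projection onto $\Ss^\perp$ that is orthogonal for the inner product $\sum_jw_ju_jv_j$. Let $v\in\RR^d$ and $r=v-Q_wv$, so that $wr\in\Ss$. If $r_j\ne0$, some circuit $g$ with $g_j\ne0$ conforms to $r$, and $|r_j|\le g\cdot r=g\cdot v\le d\Delta\|v\|$. Thus $Q_w$ and $I-Q_w$ have norm at most $\chi$ for all $w$, a form of the theorem of Stewart and Todd \cite{stewart,todd}.

Using the same symbols for the complexified subspaces, consider the conditions
\begin{equation}\label{eq:saddle}
\zeta-\theta\in\Ss^\perp,\qquad w(e^\zeta-1)\in\Ss .
\end{equation}
They are equivalent to $\zeta=(I-Q_w)\theta-Q_w(e^\zeta-1-\zeta)$. For $\|\theta\|<\varepsilon$, the right side maps the ball $\|\zeta\|\le1/(4\chi)$ into itself with Lipschitz constant $1/2$. So there is a unique solution in that ball. It is analytic in $\theta$ and smooth in $w$, and it satisfies
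\begin{equation}\label{eq:zeta}
\|\zeta\|\le2\chi\|\theta\|,\qquad\|e^\zeta-1\|\le\frac1{10\chi}.
\end{equation}
Define $F_w(\theta)=\sum_jw_j(e^{\zeta_j}-1-\zeta_j+\theta_j)$. By \eqref{eq:saddle}, this sum is stationary under variations of $\zeta$ in $\Ss^\perp$. Hence $\partial F_w/\partial w_j=e^{\zeta_j}-1-\zeta_j+\theta_j$, which has modulus at most $1$, and
\begin{equation}\label{eq:Flip}
|F_w(\theta)-F_{w'}(\theta)|\le\|w-w'\|_1 .
\end{equation}

If $w\ge0$ has zero entries, define $F_w$ in the same way, using only the species in $\supp w$ and the vectors of $\Lambda$ supported there. If positive vectors tend to $w$, every limit point of the corresponding solutions $\zeta$ satisfies the restricted version of \eqref{eq:saddle} on $\supp w$. By uniqueness, the corresponding functions converge to $F_w$. So \eqref{eq:Flip} holds for all $w,w'\ge0$.

For real $\theta$ and $w=c$, conditions \eqref{eq:first_order} and \eqref{eq:saddle} show that $ce^\zeta$ is the maximizer in the definition of $F$, and substitution gives $F=F_c$. This is the required extension.

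\emph{Step 2: scarce species.} Fix $M\ge1$ such that $t-2d\Delta\sqrt t\ge K\vee(t/2)$ for all $t\ge M$. We prove \eqref{eq:upper} by induction on the size of $\supp c$. If $c=0$, then $X=0$ and there is nothing to prove.

Suppose that $0<c_j\le M$ for some $j$. Given $X_j=n$, the vector $X-ne_j$ has a law of the form \eqref{eq:pi} for the lattice $\{\xi\in\Lambda:\xi_j=0\}$. Its equilibrium $w$ has smaller support than $c$, and $\|w-c\|_1\le C(n+1)$ by Lemma \ref{lem:lip}(ii). The induction hypothesis and \eqref{eq:Flip} give
\[
\big|E[e^{\theta\cdot X}\mid X_j=n]\big|\le Ce^{\varepsilon n}\big|e^{F_w(\theta)}\big|\le Ce^{Cn}\big|e^{F_c(\theta)}\big| .
\]
Since $c_j\le M$, the bound \eqref{eq:tail} decays faster than exponentially, uniformly in the parameters. So $E[e^{CX_j}]=O(1)$, and \eqref{eq:upper} follows.

\emph{Step 3: abundant species.} After deleting the species with $c_j=0$, we are left with the case where $c_j>M$ for all $j$. Let $\zeta$ solve \eqref{eq:saddle} for the weights $c$, and from now on put $w=ce^\zeta$. Since $(\zeta-\theta)\cdot x=(\zeta-\theta)\cdot c$ for $x\in\Gamma$,
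\begin{equation}\label{eq:ratio}
e^{-F(\theta)}E[e^{\theta\cdot X}]=\frac{e^{-\sum_jw_j}Z_\Gamma(w)}{e^{-\sum_jc_j}Z_\Gamma(c)} .
\end{equation}
Among the sets $I$ of $s$ species for which $v\mapsto v_I$ is injective on $\Ss$, choose one that minimizes $\prod_{i\in I}c_i$. We compare the denominator and the numerator of \eqref{eq:ratio} with $\Pi=\prod_{j\notin I}c_j^{-1/2}$.

For $i\in I$, let $g^i$ be the circuit that is positive at $i$ and vanishes on $I\setminus\{i\}$. If $g^i_j\ne0$ with $j\notin I$, then replacing $i$ by $j$ gives another admissible set, so $c_j\ge c_i$. Fix $x^0\in\Gamma$. Rounding the coefficients in a decomposition of $c-x^0$ gives $x^*\in x^0+\Lambda$ with $\|x^*-c\|\le d\Delta$. The points
\[
x=x^*+\sum_{i\in I}n_ig^i,\qquad n_i\in\NN,\ n_i\le\sqrt{c_i},
\]
are distinct and satisfy $|x_j-c_j|\le2d\Delta\sqrt{c_j}$ for every $j$. Their entries are at least $K$, so they belong to $\Gamma$. By Stirling's formula, each has $\Pois(c)$ probability at least $C^{-1}\prod_jc_j^{-1/2}$. There are at least $\prod_{i\in I}\sqrt{c_i}$ of them, so the denominator is at least $\Pi/C$.

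For the numerator, write $\Gamma=(x^0+\Lambda)\cap U$, where $U=\{z\in\NN^d:z\ge x\wedge K\text{ for some }x\in\Gamma\}$. Membership in $U$ depends only on $z\wedge K$. Since $\one_{\{z_j\ge K\}}=1-\sum_{n<K}\one_{\{z_j=n\}}$, the indicator of $U$ is a signed sum of $O(1)$ functions $\one_{\{z_D=n\}}$, where $D$ may be empty and all $n_j<K$. Let
\[
\TT=\{\varphi\in(\RR/2\pi\ZZ)^d:e^{\ii\varphi\cdot\xi}=1\text{ for all }\xi\in\Lambda\},
\]
with its Haar probability measure. For $z\in\ZZ^d$, the integral of $e^{\ii\varphi\cdot z}$ over $\TT$ is $\one_\Lambda(z)$. Therefore the modulus of the numerator is at most $C$ times the maximum over $D$ of
\begin{equation}\label{eq:integral}
\int_\TT\exp\Big(\re\sum_jw_j(e^{\ii\varphi_j}-1)\Big)\prod_{j\in D}(2c_j)^K\exp\big(-\re(w_je^{\ii\varphi_j})\big)\,d\varphi .
\end{equation}

Put $\psi_j=1-\cos\varphi_j$. If $z_1,\dots,z_k$ have modulus one and product one, then $\sum_l(z_l-1)z_1\cdots z_{l-1}=0$. Hence
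\[
\Big|\sum_l(z_l-1)\Big|\le\sum_{l'<l}|z_l-1||z_{l'}-1|\le\frac k2\sum_l|z_l-1|^2 .
\]
For a circuit $g$ and $\varphi\in\TT$, we apply this to $|g_j|$ copies of $e^{\ii\,\mathrm{sgn}(g_j)\varphi_j}$ for each $j$, and obtain $|\sum_jg_j\sin\varphi_j|\le d\Delta\sum_j|g_j|\psi_j$. Now $\im w\in\Ss$ by \eqref{eq:saddle}. Summing over a decomposition of $\im w$ gives
\[
\Big|\sum_j\im w_j\sin\varphi_j\Big|\le d\Delta\sum_j|\im w_j|\,\psi_j .
\]
By \eqref{eq:zeta}, $|w_j-c_j|\le c_j/(10\chi)$. It follows that
\[
\re\sum_jw_j(e^{\ii\varphi_j}-1)\le-\frac9{10}\sum_jc_j\psi_j,\qquad-\re(w_je^{\ii\varphi_j})\le c_j\Big(\psi_j-\frac9{10}\Big).
\]
As $\psi_j\le2$, an index $j\in D$ contributes to the integrand a factor of at most $(2c_j)^Ke^{-7c_j/10}\le Ce^{-c_j\psi_j/4}$. So the integrand in \eqref{eq:integral} is at most $C\prod_{j\notin I}e^{-c_j\psi_j/4}$.

No nonzero vector of $\Lambda$ vanishes on $I$. The angles $\varphi_j$, $j\notin I$, are therefore independent and uniform, and \eqref{eq:integral} is at most $C\Pi$. This proves \eqref{eq:upper}.
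\end{proof}

\subsection{Arbitrary components}

We now drop Assumption \ref{ass:sat}. The next theorem says that the deterministic prediction can fail for only one reason: the chain may obey, up to bounded fluctuations, more conservation laws than the differential equation. The proof uses finiteness arguments familiar from the study of commutative monoids and reachability \cite{eilenberg,pauleve}.

\begin{theorem}\label{thm:all}
Let $\G$ be weakly reversible. The following statements hold with constants depending only on $\G$.

\textup{(i)} There are $M$ and $K$ such that every irreducible component containing a state with all entries at least $M$ is $K$-saturated.

\textup{(ii)} To every irreducible component $\Gamma$ one can assign a subspace $\Ss_\Gamma\subseteq\Ss$, from a finite list, such that $\Gamma$ lies within distance $C$ of $x+\Ss_\Gamma$ for each $x\in\Gamma$. Define $c$ and $F$ with $(x+\Ss_\Gamma)\cap\RR^d_{\ge0}$ in place of $P(x)$. Then, for all complex balanced rate constants, $\|E[X]-c\|\le C$ and the conclusions of Theorem \ref{thm:cumulants} hold.
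\end{theorem}

\begin{remark}
By the formula in Remark \ref{rem:lna}, applied on the support of $c$, it follows that $\Var(X_j)\le E[X_j]+C$ on every component of every complex balanced system on $\G$.
\end{remark}

\begin{proof}
We repeatedly use Dickson's lemma: a subset of $\NN^n$ has finitely many minimal elements.

Fix a set $D$ of species, with complement $D'$, and write states as $(n,z)$ with $n\in\NN^D$. For $z,z'\in\ZZ^{D'}$, put $(n,z)\approx(n',z')$ if $(n,z+v)\sim(n',z'+v)$ for all $v$ with sufficiently large entries. This equivalence relation is invariant under translations by $\ZZ^{D'}$. So $\Lambda_n=\{\xi:(n,0)\approx(n,\xi)\}$ is a lattice, which we regard as a sublattice of $\Lambda$.

We claim that there are $M$ and $K$, depending on $D$ and $n$, with the following property. If the slice $\{x\in\Gamma:x_D=n\}$ of a component contains a point $(n,z^0)$ with $z^0\ge M\one$, then it is $K$-saturated for $\Lambda_n$. Indeed, the pairs $(z,z')$ of nonnegative integer vectors with $z-z'\in\Lambda_n$ form a monoid, generated by its finitely many minimal nonzero elements. Choose $M$ such that $(n,z+M\one)\sim(n,z'+M\one)$ for the generators. By exchanging one generator at a time, this holds for all pairs. The slice therefore consists of the points $(n,z)$ with $z\in(z^0+\Lambda_n)\cap U$, where
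\[
U=\{z:(n,z)\sim(n,z')\text{ for some }z'\ge M\one\}.
\]
The set $U$ is upward closed and does not depend on $\Gamma$. Any $K$ bounding the entries of its minimal elements proves the claim. For $D=\emptyset$ the lattice is $\Lambda$, and we obtain (i).

Say that a triple $(D,\Lambda',K)$ \emph{describes} $\Gamma$ if $\Lambda'$ is a sublattice of $\Lambda$ vanishing on $D$, all nonempty slices $\{x\in\Gamma:x_D=n\}$ are $K$-saturated for $\Lambda'$, and the difference of any two points of $\Gamma$ is within distance $K$ of $\Lambda'$. We show that finitely many triples describe all components. There are countably many triples, so it suffices to prove that every sequence $\Gamma_k$ of components has a subsequence described by one triple.

Pass to a subsequence along which $\sup_{x\in\Gamma_k}x_j$ is bounded for $j$ in some set $D$ and tends to infinity for $j\in D'$. We may also assume that $\mathcal A=\{x_D:x\in\Gamma_k\}$ is a fixed finite set.

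For every $R$ and all large $k$, the set $\Gamma_k$ contains a state with all entries in $D'$ at least $R$. To see this, suppose it is known for a subset $T\subset D'$, and let $i\in D'\setminus T$. The states equivalent to a state with all entries in $T$ at least $R$ form an upward closed set, which contains $\Gamma_k$ for large $k$. Let $R'$ bound the entries of its minimal elements. For large $k$, take $x\in\Gamma_k$ with $x_i\ge R+R'$. Write $x=u+v$, with $u$ minimal and $v\ge0$, and take $u'\sim u$ with $u'_T\ge R\one$. Then $u'+v\in\Gamma_k$ has all entries in $T\cup\{i\}$ at least $R$.

Any $n,n'\in\mathcal A$ occur in a common component, so $(n,0)\approx(n',v_{nn'})$ for a fixed vector $v_{nn'}$. This has three consequences. The lattices $\Lambda_n$, $n\in\mathcal A$, all equal one lattice $\Lambda'$. Points $(n,z)$ and $(n',z')$ of $\Gamma_k$ satisfy $z'-z\in v_{nn'}+\Lambda'$. Finally, for large $k$ every nonempty slice of $\Gamma_k$ contains a point to which the claim applies. So one triple describes $\Gamma_k$ for all large $k$.

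Now let $(D,\Lambda',K)$ describe $\Gamma$, and let $\Ss_\Gamma$ be the span of $\Lambda'$. By Lemma \ref{lem:lip}(i) for $\Lambda'$, the equilibria of all slices are within $O(1)$ of $c$. Since $\pi_\Gamma$ is a mixture of the laws on the slices, Theorem \ref{thm:mean} gives $\|E[X]-c\|\le C$. Likewise, \eqref{eq:upper} for the slices and \eqref{eq:Flip} give \eqref{eq:upper} for $\Gamma$. As shown at the start of the proof of Theorem \ref{thm:cumulants}, these two estimates imply its conclusions.
\end{proof}

\section{Robust species}

\subsection{Stationary distributions}

Let $c>0$ be an equilibrium of a complex balanced system. We measure robustness by the response of the equilibrium to added molecules, in the spirit of \cite{SAF}.

\begin{definition}\label{def:sens}
The \emph{sensitivity} of species $i$ is $h_i=\partial c_i(x)/\partial x_i$, evaluated at $x=c$. Its \emph{buffer size} is
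\[
b_i=\max_{g\text{ circuit},\ g_i\ne0}\ \min\{c_j:j\in\supp g,\ j\ne i\},
\]
with $\min\emptyset=\infty$ and $\max\emptyset=0$. The species is \emph{simple} if $|g_i|\le1$ for every circuit $g$.
\end{definition}

All species of Example \ref{ex:competitive}, and of the binding reactions in Example \ref{ex:idh}, are simple. Differentiating the relations $\log(c(x)/a)\in\Ss^\perp$ and $c(x)-x\in\Ss$ gives
\[
h_i=(Q_c)_{ii}=\min_{v\in\Ss}\Big\{(1-v_i)^2+c_i\sum_{j\ne i}v_j^2/c_j\Big\}.
\]
Thus $0\le h_i\le1$. Moreover $h_i=0$ exactly when $e_i\in\Ss$, which by Theorem \ref{thm:HJ} means that species $i$ has ACR. We also have
\begin{equation}\label{eq:hb}
C^{-1}\Big(1\wedge\frac{c_i}{b_i}\Big)\le h_i\le C\Big(1\wedge\frac{c_i}{b_i}\Big).
\end{equation}
For the upper bound, take $v=0$, or $v=g/g_i$ with $g$ attaining $b_i$. For the lower bound, either $v_i\le1/2$, or a decomposition of $v$ has a term $\alpha g$ with $g_i\ne0$ and $\alpha\ge1/(2d\Delta)$. In the second case, if $b_i<\infty$, then $|v_j|\ge\alpha$ for some $j\ne i$ with $c_j\le b_i$.

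\begin{theorem}\label{thm:poisson}
Suppose that Assumption \ref{ass:cb} holds, that $\Gamma$ is a whole lattice class, and that $c>0$. If species $i$ is simple and $c_i\ge1$, then
\begin{equation}\label{eq:twosided}
C^{-1}h_i\le\dtv\big(X_i,\Pois(c_i)\big)\le Ch_i .
\end{equation}
Moreover, let $D$ be a set of simple species, let $\gamma=1\vee\max_{i\in D}c_i$, and let $b>0$ be a real number with $b\le b_i$ for all $i\in D$. Then
\begin{equation}\label{eq:joint}
\dtv\big(X_D,\Pois(c_D)\big)\le C\gamma/b .
\end{equation}
\end{theorem}

\begin{remark}
The upper bound needs both combinatorial hypotheses. In $2A\rightleftharpoons B$ the sensitivity of $A$ can be arbitrarily small, but the parity of $X_A$ is fixed. In $A\rightleftharpoons2A$ the sensitivity is zero, but the component $\{1,2,\dots\}$ omits $0$.
\end{remark}

\begin{proof}
We begin with \eqref{eq:joint}, for which we may assume that $b/\gamma$ exceeds a large constant. Let $Y\sim\Pois(c_D)$ and $\rho(n)=P(X_D=n)/P(Y=n)$. Then $\rho(n)$ is proportional to the sum of $\prod_{j\notin D}c_j^{x_j}/x_j!$ over the slice $\{x\in\Gamma:x_D=n\}$.

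For $i\in D$, choose a circuit $g=e_i+y-y'$, where $y,y'\in\NN^d$ are supported on species with $c_j\ge b$. These species lie outside $D$. Adding $g$ maps $\{x\in\Gamma:x_D=n,\ x\ge y'\}$ bijectively onto $\{x\in\Gamma:x_D=n+e_i,\ x\ge y\}$. Hence
\begin{equation}\label{eq:rho}
\rho(n)\,\frac{E[\ff{X}{y'}\mid X_D=n]}{c^{y'}}=\rho(n+e_i)\,\frac{E[\ff{X}{y}\mid X_D=n+e_i]}{c^{y}},
\end{equation}
where a side is zero if its slice is empty. Let $w(n)$ be the equilibrium of a nonempty slice. By Lemma \ref{lem:lip}(ii), $\|w(n)-c\|\le C\|n-c_D\|$.

Consider the box $\mathcal W=\{n\in\NN^D:\|n-c_D\|\le\sqrt b\}$. By \eqref{eq:moment} and Chebyshev's inequality, both $X_D$ and $Y$ lie in $\mathcal W$ with probability $1-O(\gamma/b)$. On nonempty slices in $\mathcal W$, Corollary \ref{cor:factorial} shows that the two fractions in \eqref{eq:rho} equal $1+O((1+\|n-c_D\|)/b)$. In particular they are positive. Since $\rho$ is positive somewhere in $\mathcal W$, it is positive throughout $\mathcal W$. Multiplying \eqref{eq:rho} along a shortest lattice path from $n^0=\lfloor c_D\rfloor$ gives
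\[
\frac{\rho(n)}{\rho(n^0)}=1+O\Big(\frac{1+\|n-c_D\|^2}{b}\Big),\qquad n\in\mathcal W .
\]
Summing against the law of $Y$ shows first that $\rho(n^0)=1+O(\gamma/b)$, and then that $E|\rho(Y)-1|=O(\gamma/b)$. This is \eqref{eq:joint}. Together with \eqref{eq:hb}, it gives the upper bound in \eqref{eq:twosided}.

For the lower bound, let $D=\{i\}$ and $b=b_i$, which we may assume finite. Suppose first that $b\ge C_1c_i$, with $C_1$ a large constant. Let $n,n+1\in\mathcal W$, with $t=n-c_i>0$, and write $w=w(n)$. By Lemma \ref{lem:lip}(i), $\|w(n+1)-w\|\le C$. So \eqref{eq:rho} and Corollary \ref{cor:factorial} give
\[
\log\frac{\rho(n+1)}{\rho(n)}=-\sum_{j\ne i}g_j\log\frac{w_j}{c_j}+O(1/b).
\]
Here $w>0$, because the positive point $c+tg$ competes in the minimization defining $w$. The vector $w-c-tg$ lies in $\Ss$ and vanishes at $i$. By \eqref{eq:first_order}, applied to $c$ and to $w$, it is orthogonal to $\log(w/c)$. Therefore
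\[
t\sum_{j\ne i}g_j\log\frac{w_j}{c_j}=\sum_{j\ne i}(w_j-c_j)\log\frac{w_j}{c_j}\ge\sum_{j\ne i}\frac{(w_j-c_j)^2}{w_j\vee c_j}\ge\frac{t^2}{2d^2b}.
\]
For the last inequality, a decomposition of $w-c$ contains a circuit through $i$ with coefficient at least $t/d$. This circuit involves some $j\ne i$ with $c_j\le b$, and $w_j\le b+\Delta t\le2b$.

We conclude that there is a constant $R\ge1$, not depending on $C_1$, such that $\log(\rho(n+1)/\rho(n))\le-\sqrt{c_i}/b$ whenever $n,n+1\in\mathcal W$ and $n\ge n_1=\lceil c_i+R\sqrt{c_i}\,\rceil$. Let $k=\lceil\sqrt{c_i}\,\rceil$, and take $C_1$ so large that $n_1+2k\in\mathcal W$. For $n_1\le n<n_1+k$ we get $\rho(n+k)\le e^{-c_i/b}\rho(n)$, and hence
\[
|\rho(n)-1|+|\rho(n+k)-1|\ge1-e^{-c_i/b}\ge\frac{c_i}{2b}.
\]
By Stirling's formula, $Y$ takes each value between $n_1$ and $n_1+2k$ with probability at least $1/(Ck)$. Summing over $n$ gives $\dtv(X_i,Y)\ge c_i/(Cb)$, as required.

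It remains to bound the distance below by a constant when $b<C_1c_i$. For $u\ge0$, let $c^u$ be the equilibrium after $a_i$ is multiplied by $e^u$, and let $h_i^u$ and $b_i^u$ be the quantities of Definition \ref{def:sens} at $c^u$. Linearizing \eqref{eq:saddle} gives $\frac{d}{du}\log c_i^u=1-h_i^u\ge0$. Lemma \ref{lem:lip}(ii) gives $\|c^u-c\|\le\Delta c_i^u$, so $b_i^u\le(C_1+\Delta)c_i^u$. By \eqref{eq:hb}, $h_i^u\ge\eta$ for a constant $\eta\in(0,1)$. Thus $c_i^u\le c_ie^{(1-\eta)u}\le c_i(e^u-\eta u)$. Integrating and using \eqref{eq:cgf},
\[
\log E[e^{uX_i}]\le c_i(e^u-1)-\eta c_iu^2/2+Cu .
\]
Take $u=T/\sqrt{c_i}$, where the constant $T$ satisfies $\eta T^2/2-CT\ge1$, and put $f(n)=e^{u(n-c_i)}$. Then $E[f(X_i)]\le e^{-1}E[f(Y)]$, while $E[f(Y)]\ge1$ and $E[f(Y)^2]=O(1)$. In a maximal coupling of $X_i$ and $Y$,
\[
\tfrac12\le E[f(Y)]-E[f(X_i)]\le E[f(Y)\one_{\{X_i\ne Y\}}]\le C\,\dtv(X_i,Y)^{1/2},
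\]
which completes the proof.
\end{proof}

\subsection{Finite time distributions}

Networks such as that of Example \ref{ex:idh} are driven by irreversible reactions, and only part of the network is complex balanced. We now treat this situation.

\begin{assumption}\label{ass:fast}
The network is conservative, and its reactions are divided into \emph{fast} and \emph{slow} ones. The fast reactions form a complex balanced system whose irreducible components are whole lattice classes.
\end{assumption}

From here on, $\Lambda$, $\Ss$, the circuits and $c(\cdot)$ refer to the fast system, the index $r$ runs over the slow reactions, and constants depend only on the network. Fix an initial state $x^0$. Let $N\ge1$ bound $\|z\|_1$ on the compatibility class of $x^0$ for the whole network, and put
\[
k=\max_r\kappa_rN^{\|y_r\|_1-1},\qquad\dist(z,z')=\min_{v\in\Ss}\|z-z'-v\|_1 .
\]
If the slow reactions are of first order, as catalytic steps are, then $k$ is simply their largest rate constant.

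Multiply all fast rate constants by a common factor tending to infinity. By classical averaging for finite Markov chains \cite{yin}, the lattice class of the state converges to a Markov chain $\Gamma(t)$. In this chain reaction $r$ occurs at rate $\kappa_r\sum_x\pi_{\Gamma(t)}(x)\ff{x}{y_r}$ and translates the class by $\xi_r$. For $t>0$ the state itself converges in law to a vector $X(t)$ whose conditional law given $\Gamma(t)$ is $\pi_{\Gamma(t)}$. We call this the \emph{rapid equilibrium model}, and let $R_r(t)$ count the occurrences of reaction $r$ in it.

The \emph{total quasi-steady-state approximation} is the chain on lattice classes in which the rate of reaction $r$ in the class $\Gamma$ is replaced by $\kappa_rc(\Gamma)^{y_r}$. As usual, the rate is set to zero when the reaction is impossible, that is, when no state of $\Gamma$ dominates $y_r$. Let $\widetilde R_r(t)$ be its reaction counts, with the same initial class. Finally, the reduced deterministic model is
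\begin{equation}\label{eq:ode}
z'=\sum_r\kappa_r\,c(z)^{y_r}\xi_r,
\end{equation}
with $z(0)$ in the compatibility class of $x^0$ for the whole network. We write $\bar c(t)=c(z(t))$.

\begin{theorem}\label{thm:time}
If Assumption \ref{ass:fast} holds, then the two chains can be coupled so that, for all $t\ge0$,
\begin{equation}\label{eq:coupling}
E\Big[\sum_r\sup_{u\le t}|R_r(u)-\widetilde R_r(u)|\Big]\le e^{Ckt}-1 .
\end{equation}
Moreover, \eqref{eq:ode} has a unique global solution. If $\dist(z(0),x^0)\le\sqrt N$, then for $t>0$
\begin{equation}\label{eq:lln}
E\Big[\sup_{u\le t}\|c(\Gamma(u))-\bar c(u)\|\Big]+E\|X(t)-\bar c(t)\|\le Ce^{Ckt}\sqrt N .
\end{equation}
\end{theorem}

\begin{remark}
The counts in \eqref{eq:coupling} can be of order $kNt$. The bound involves neither $N$ nor the binding constants, so it includes the tight binding regime studied in \cite{song}.
\end{remark}

\begin{proof}
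All equilibria involved have entries at most $N$. Corollary \ref{cor:factorial} and Lemma \ref{lem:lip}(i) therefore give
\begin{equation}\label{eq:rates}
\kappa_r\Big|\sum_x\pi_\Gamma(x)\ff{x}{y_r}-c(\Gamma)^{y_r}\Big|\le Ck,\qquad\kappa_r\big|c(z)^{y_r}-c(z')^{y_r}\big|\le Ck\dist(z,z').
\end{equation}
In a class where a reaction is impossible, both chains give it rate zero. Hence the rate of $r$ for the first chain in $\Gamma$ and for the second in $\widetilde\Gamma$ differ by at most $Ck(1+\dist(\Gamma,\widetilde\Gamma))$.

Use the split coupling (see \cite{anderson}): each reaction occurs in both chains at the smaller of the two rates, and in one chain alone at the excess rate. Let $U(t)$ count the unmatched occurrences. The two classes are at distance at most $CU(t)$, so $E[U(t)]\le Ck\int_0^t(1+E[U(u)])\,du$. Gronwall's inequality gives \eqref{eq:coupling}.

Let $f(z)$ be the right side of \eqref{eq:ode}. Its domain is the closed convex set obtained by adding $\Ss$ to the compatibility class of the whole network, and it is Lipschitz there by \eqref{eq:rates}. We have $c(z)+uf(z)\ge0$ for small $u>0$, so $z+uf(z)$ stays in the domain. Hence the domain is invariant, and the solution is unique and global.

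The class $\Gamma(t)$ is represented by $x^0+\sum_rR_r(t)\xi_r$. All rates are at most $kN$, so by Doob's inequality the compensated counting processes have expected supremum $O(\sqrt{kNt})$ on $[0,t]$. By \eqref{eq:rates}, the function $\delta(t)=E[\sup_{u\le t}\dist(\Gamma(u),z(u))]$ satisfies
\[
\delta(t)\le\sqrt N+C\sqrt{kNt}+Ck\int_0^t(1+\delta(u))\,du .
\]
Thus $\delta(t)\le Ce^{Ckt}\sqrt N$, and Lemma \ref{lem:lip}(i) bounds the first term of \eqref{eq:lln}. For the second term, $E\|X(t)-c(\Gamma(t))\|\le C\sqrt N$ by \eqref{eq:moment}.
\end{proof}

\begin{corollary}\label{cor:time}
Suppose that Assumption \ref{ass:fast} holds and that $\dist(z(0),x^0)\le\sqrt N$. Let $t>0$ be such that $\bar c(t)>0$. Let $D$ be a set of simple species, let $\gamma=1\vee\max_{i\in D}\bar c_i(t)$, and let $b$ be the least of their buffer sizes at $\bar c(t)$. Then
\[
\dtv\big(X_D(t),\Pois(\bar c_D(t))\big)\le Ce^{Ckt}\,\frac{\sqrt{\gamma N}}{b}.
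\]
\end{corollary}

In particular, if $\bar c(t)$ is constant and the species in $D$ have ACR in the reduced model, the Poisson parameters are their ACR values.

\begin{proof}
Write $\bar c=\bar c(t)$, $c=c(\Gamma(t))$ and $\delta=\|c-\bar c\|$. Suppose that $\delta\le b/2$. For $i\in D$, take a circuit $g$ with $g_i=1$ whose other species satisfy $\bar c_j\ge b$. These species have $c_j\ge b/2$. So $c+ug\ge0$ for small $u>0$, which forces $c_i>0$. By \eqref{eq:first_order}, $c^g=a^g=\bar c^{\,g}$, and hence $c_i/\bar c_i=1+O(\delta/b)$.

After deleting the species with $c_j=0$, estimate \eqref{eq:joint} shows that the conditional law of $X_D(t)$ given $\Gamma(t)$ is within $C\gamma/b$ of $\Pois(c_D)$. The Hellinger bound $\dtv(\Pois(\lambda),\Pois(\mu))\le|\sqrt\lambda-\sqrt\mu|$ shows that $\Pois(c_D)$ is within $C\sqrt\gamma\,\delta/b$ of $\Pois(\bar c_D)$. Since $P(\delta>b/2)\le2E[\delta]/b$, the distance in the statement is at most $C(\gamma+\sqrt\gamma\,E[\delta])/b$. We conclude by \eqref{eq:lln} and $\gamma\le N$.
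\end{proof}

\begin{example}
Return to Example \ref{ex:idh}. The two bindings form a reversible network of deficiency zero whose components are lattice classes, so Assumption \ref{ass:fast} holds, with $k=\kappa_3\vee\kappa_6$. Equation \eqref{eq:ode} reduces to
\[
(\bar c_I+\bar c_{EI_pI})'=\kappa_3\bar c_{EI_p}-\kappa_6\bar c_{EI_pI},\qquad\text{where}\quad\kappa_5\bar c_{EI_pI}=\kappa_4\bar c_{EI_p}\bar c_I .
\]
So $\bar c_I=q$ at every positive equilibrium. The reaction vector of the second binding is a circuit, so the buffer size of $I$ is at least $\bar c_{EI_p}\wedge\bar c_{EI_pI}$. Corollary \ref{cor:time} gives the inequality stated in the introduction. \hfill$\square$
\end{example}

\section{The EnvZ/OmpR system}

Our last application is the model of osmoregulation in \emph{Escherichia coli} studied in \cite{shinar,AEJ,ACapK}:
\begin{gather*}
XD\rev{\kappa_1}{\kappa_2[D]}X\rev{\kappa_3[T]}{\kappa_4}XT\xrightarrow{\kappa_5}X_p,\\
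X_p+Y\rev{\kappa_6}{\kappa_7}X_pY\xrightarrow{\kappa_8}X+Y_p,\qquad
XD+Y_p\rev{\kappa_9}{\kappa_{10}}XDY_p\xrightarrow{\kappa_{11}}XD+Y .
\end{gather*}
In this section $X$ and $Y$ name the proteins EnvZ and OmpR, and $[D]$ and $[T]$ are constants. Let the two bindings be the fast reactions. Assumption \ref{ass:fast} holds, and we may take for $N$ the total amount of EnvZ plus that of OmpR. All slow reactions are of first order, so $k$ is the largest of their rate constants. The circuits are the reaction vectors of the bindings, so all species are simple.

At a positive equilibrium $c$ of the reduced model,
\[
\kappa_1c_{XD}=\kappa_2[D]c_X,\qquad\kappa_3[T]c_X=(\kappa_4+\kappa_5)c_{XT},\qquad\kappa_5c_{XT}=\kappa_8c_{X_pY}=\kappa_{11}c_{XDY_p}.
\]
Together with $\kappa_9c_{XD}c_{Y_p}=\kappa_{10}c_{XDY_p}$, these relations give
\[
c_{XDY_p}=\vartheta\,c_{XD},\qquad c_{Y_p}=q=\frac{\kappa_{10}}{\kappa_9}\,\vartheta,\qquad\text{where}\quad\vartheta=\frac{\kappa_1\kappa_3\kappa_5[T]}{\kappa_2(\kappa_4+\kappa_5)\kappa_{11}[D]} .
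\]
So $Y_p$ has ACR, and its buffer size is $(1\wedge\vartheta)c_{XD}$. Start the rapid equilibrium model within distance $\sqrt N$ of $c$, and let $Y_p(t)$ be the number of free molecules of $Y_p$. By Corollary \ref{cor:time}, for $t>0$,
\[
\dtv\big(Y_p(t),\Pois(q)\big)\le Ce^{Ckt}\,\frac{\sqrt{(q\vee1)N}}{(1\wedge\vartheta)\,c_{XD}},
\]
with $C$ an absolute constant.

The analysis in \cite{ACapK} takes $q$ of order $1$. It also takes one of $X_p$ and $Y$ of order $1$ and the other of order $N$, or else rescales $\kappa_6$. The bound above involves none of $\kappa_6$, $\kappa_7$, $c_{X_p}$ and $c_Y$. Under rapid equilibrium it therefore covers those regimes and all intermediate ones, including the crossover where $X_p$ and $Y$ are both of order $\sqrt N$. For fixed slow rate constants and $c_{XD}$ of order $N$, the Poisson approximation holds at finite times whenever the ACR value is $o(N)$.

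\end{document}
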